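\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LD}{{\bf L}^2({\mathbb R}^d)}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\One}{{\mathbf 1}}
\newcommand{\dv}{\operatorname{div}}

\title{Scattering Stability by Frozen Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mallat proved that a windowed wavelet scattering is stable to
${\bf C}^2$ deformations, by estimating a wavelet commutator with
Cotlar's lemma. This paper gives a short proof from the Taylor formula,
Minkowski's inequality and the Plancherel formula. The deformed wavelet
transform is differentiated along the segment which joins the identity
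to the diffeomorphism. The derivative is linear in the velocity field.
Freezing the gradient of this field reduces it, at each scale, to $d^2$
convolutions. The theorem is obtained in all dimensions, under the
original decay assumptions, and with a square root on its logarithmic
factor. A brief proof of norm preservation is included. A separate
argument removes both the logarithm and the Hessian from the bound, and
extends it to Lipschitz deformations.
\end{abstract}

\section{Introduction}

A slightly warped image shows the same objects as the original,
although the two may be far apart in $\LD$. The windowed scattering
transform $S_J$, introduced by Mallat \cite{Mallat}, is a
representation in which they remain close. It is computed by cascading
wavelet convolutions and moduli, and by averaging the results at a
scale $2^J$. It loses no energy \cite[Theorem 2.6]{Mallat}, and its
central property \cite[Theorem 2.12]{Mallat} is that a deformation
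$L_\tau f(x)=f(x-\tau(x))$ modifies it by at most a scattering norm of
$f$ multiplied by
\begin{equation}
\label{original}
C\,\Bigl(2^{-J}\|\tau\|_\infty+\|\nabla\tau\|_\infty
\Bigl(\log\frac{\|\Delta\tau\|_\infty}{\|\nabla\tau\|_\infty}\vee1\Bigr)
+\|H\tau\|_\infty\Bigr).
\end{equation}
The purpose of this paper is to give an elementary proof of this
theorem.

The hard step is to bound the commutator of $L_\tau$ with the wavelet
transform. Each scale contributes an operator of norm
$O(\|\nabla\tau\|_\infty)$, and infinitely many scales must be added.
At fine scales, a Taylor expansion of $\tau$ produces deformed wavelets
$\psi((\One-\nabla\tau(u))z)$, whose shape changes with the position
$u$. The resulting operators $K_j$ are not convolutions. They are summed
in \cite[Appendix E]{Mallat} by estimating the kernels of the fourfold
products $K_l^*K_lK_j^*K_j$ and applying Cotlar's lemma. Nicola and
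Trapasso \cite{NT} extend this argument to ${\bf C}^{1+\alpha}$
deformations. They observe that it seems to need one more order of
decay of the filters than is assumed in \cite{Mallat}.

The summation becomes easy if we differentiate along the maps
$\One-t\tau$ {\it before} making the Taylor expansion. The deformed
wavelet is then replaced by
\[
\nabla\psi(z)\cdot\nabla v(x)\,z
=\sum_{k,l=1}^d\partial_lv_k(x)\;z_l\,\partial_k\psi(z),
\]
where $v$ is a velocity field. The variables $x$ and $z$ are now
separated. Each $z_l\,\partial_k\psi$ is a fixed function of zero
average, so the Plancherel formula sums all scales at once.

The reduction to a commutator and the separation of coarse and fine
scales come from \cite{Mallat}. Differentiating along a deformation is
a standard device, which Getter and Trapasso \cite{GT} apply to
two-dimensional wave-packet scattering. They estimate the resulting
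transport commutators by paradifferential methods, for filters of
compact frequency support. The differentiated kernel and its frozen
form go back to the commutator lemma of DiPerna and Lions \cite{DL}.
The contribution of this paper is to show that these two elementary
steps, taken in this order, replace the almost orthogonality argument.

Section \ref{secwind} recalls the definitions and proves both properties
of a windowed scattering. For norm preservation we only shorten a recent
argument of Getter \cite{Getter}. The proof of the stability theorem
consists of Section \ref{secstab} and Appendix \ref{appA}. It relies on
no result of \cite{Mallat} and on no singular integral theory. Section
\ref{seclip} is a complement, which is not needed for this proof. It
uses the Hardy-Littlewood maximal theorem to improve (\ref{original})
to $C\,(2^{-J}\|\tau\|_\infty+\|\nabla\tau\|_\infty)$.

\medskip
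{\bf Notations:} We write $\|f\|$ for the norm of $\LD$ and $\|f\|_1$
for that of ${\bf L}^1(\R^d)$. A family of functions $F=\{f_p\}_p$ has
the norm $\|F\|^2=\sum_p\|f_p\|^2$, and operators act on each of its
components. Linear operators and matrices carry the operator norm, and
$[A,B]=AB-BA$. The quantities $\|\tau\|_\infty$, $\|\nabla\tau\|_\infty$
and $\|H\tau\|_\infty$ are the suprema over $\R^d$ of the norms of
$\tau$, of its Jacobian matrix and of its Hessian tensor, while
$\|\Delta\tau\|_\infty=\sup_{x,u}|\tau(x)-\tau(u)|$. We set
$\hat f(\om)=\int f(x)\,e^{-ix\cdot\om}\,dx$ and $a\vee b=\max(a,b)$.
The dilations of a filter $h$ are $h_j(x)=2^{dj}h(2^jx)$. The letter $C$
stands for constants which depend only on the dimension and on the
filters, and never on $J$, $f$ or $\tau$.

\section{Windowed Scattering}
\label{secwind}

Section \ref{secdef} describes the setting of \cite{Mallat}. Norm
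preservation is proved in Section \ref{secnorm} and stability in Section
\ref{secstab}. These two proofs are independent.

\subsection{Wavelets and Scattering Paths}
\label{secdef}

Let $G$ be a finite subgroup of $O(d)$ which contains $-\One$, and let
$G^+$ contain one element of each pair $\{r,-r\}\subset G$. A wavelet
$\psi$ is rotated into $\psi^r(x)=\psi(r^{-1}x)$. Given a low-pass
filter $\phi$ and $J\in\Z$, we set
\[
A_Jf=f\star\phi_{-J}~,\quad W[2^jr]f=f\star\psi^r_j~,\quad
\La_J=\{2^jr:\ j>-J,\ r\in G^+\}.
\]
The wavelet transform is $W_Jf=\{A_Jf,(W[\la]f)_{\la\in\La_J}\}$.

We make the two standing assumptions of \cite[Section 2.1]{Mallat}. The
first is the Littlewood-Paley condition, of which we only use that
\begin{equation}
\label{LP}
\|W_Jf\|=\|f\|~\mbox{ for all real }f\in\LD~,\quad
\hat\psi(0)=0~,\quad|\hat\phi(0)|=1 .
\end{equation}
The second is that $h=\phi$ and $h=\psi$ are twice differentiable, with
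\begin{equation}
\label{decay}
|\partial^\alpha h(x)|\le C\,(1+|x|)^{-d-2}\quad\mbox{for }|\alpha|\le2 .
\end{equation}
The additional admissibility condition of \cite{Mallat} is not needed.

Let $U[\la]f=|W[\la]f|$. To a path $p=(\la_1,...,\la_m)\in\La_J^m$
correspond the operators
\[
U[p]=U[\la_m]\cdots U[\la_1]\quad\mbox{and}\quad S_J[p]=A_JU[p],
\]
with $U[\emptyset]f=f$. For a set $\Omega$ of paths, $U[\Omega]f$ and
$S_J[\Omega]f$ are the families indexed by $p\in\Omega$. Let
$\cP_{J,m}=\cup_{n<m}\La_J^n$ and $\cP_J=\cup_{n\ge0}\La_J^n$. The
{\it windowed scattering transform} of $f$ is $S_J[\cP_J]f$.

Let $M$ be the operator which takes the modulus of the wavelet
components of $W_Jf$ and keeps its low-pass component. One layer of the
cascade is then
\begin{equation}
\label{layer}
MW_J\,U[\La_J^m]f=\{S_J[\La_J^m]f\,,\,U[\La_J^{m+1}]f\}.
\end{equation}
Both $M$ and $W_J$ preserve norms and do not increase distances. By
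induction, $U[\La_J^m]$ is nonexpansive and
\begin{equation}
\label{energy}
\|f\|^2=\sum_{n<m}\|S_J[\La_J^n]f\|^2+\|U[\La_J^m]f\|^2 .
\end{equation}

As in \cite{Mallat}, proofs are written for real $f$. If $f$ is complex,
the first layer uses all $r\in G$, with the normalization that makes
$W_J$ an isometry on complex functions. The arguments are unchanged,
because they never require two layers to have the same filters.

\subsection{Norm Preservation from Positivity}
\label{secnorm}

The next theorem is due to Mallat for admissible wavelets, and to Getter
\cite{Getter} for all Parseval filter banks whose low-pass filter has a
non-zero integral. Getter's proof rests on two facts: the layers are
nonnegative, and they inherit the modulus of continuity of $f$. We use
the same two facts, with a triangle inequality in place of his
autocorrelation estimates.

\begin{theorem}
\label{thnorm}
For all $J\in\Z$ and $f\in\LD$,
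\[
\lim_{m\to\infty}\|U[\La_J^m]f\|=0\quad\mbox{and}\quad
\|S_J[\cP_J]f\|=\|f\| .
\]
\end{theorem}

{\it Proof:} Choose $b>0$ such that $|\hat\phi(2^J\om)|\ge1/2$ on
$[-2b,2b]^d$. The Fourier transform of the Fej\'er kernel
$\rho(x)=\prod_k(\sin(bx_k)/x_k)^2$ is supported in this cube, so
$\|g\star\rho\|\le2\|\rho\|_1\|A_Jg\|$ for all $g\in\LD$. For
$0<\epsilon\le1/b$, let $\chi$ be the uniform probability density on the
ball $|x|\le\epsilon$. Since $\rho>0$ on this ball,
$\chi\le\gamma\rho$ for some number $\gamma$.

If $m\ge1$, the components of $F_m=U[\La_J^m]f$ are nonnegative, and
hence
\[
\|F_m\star\chi\|\le\gamma\,\|F_m\star\rho\|
\le2\gamma\,\|\rho\|_1\,\|S_J[\La_J^m]f\| .
\]
The right side tends to $0$ as $m\to\infty$, by (\ref{energy}).
Moreover, $U[\La_J^m]$ is nonexpansive and commutes with the
translations $L_c$, so
\[
\|F_m-F_m\star\chi\|\le\sup_{|c|\le\epsilon}\|F_m-L_cF_m\|
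\le\sup_{|c|\le\epsilon}\|f-L_cf\| .
\]
Thus $\limsup_m\|F_m\|\le\sup_{|c|\le\epsilon}\|f-L_cf\|$, which tends to
$0$ with $\epsilon$. The norm identity follows from (\ref{energy}).
$\Box$

\subsection{Stability to Actions of Diffeomorphisms}
\label{secstab}

The deformation error is measured against the mixed norm
\[
\|U[\cP_J]f\|_1=\sum_{n\ge0}\|U[\La_J^n]f\| .
\]
The following statement contains \cite[Theorem 2.12]{Mallat}, in which
the exponent $1/2$ of (\ref{Ktau}) is replaced by $1$. The middle term of
(\ref{Ktau}) is zero by convention if $\tau$ is constant.

\begin{theorem}
\label{thmain}
There is a constant $C$ with the following property. Let $J\in\Z$, let
$\tau$ be a ${\bf C}^2$ field with $\|\nabla\tau\|_\infty\le1/2$, and set
\begin{equation}
\label{Ktau}
K(\tau)=2^{-J}\|\tau\|_\infty+\|\nabla\tau\|_\infty
\Bigl(\log\frac{\|\Delta\tau\|_\infty}{\|\nabla\tau\|_\infty}\vee1\Bigr)^{1/2}
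+\|H\tau\|_\infty .
\end{equation}
If $f\in\LD$ and $\|U[\cP_J]f\|_1<\infty$ then
\begin{equation}
\label{main1}
\|S_J[\cP_J]L_\tau f-S_J[\cP_J]f\|\le C\,\|U[\cP_J]f\|_1\,K(\tau).
\end{equation}
For every $f\in\LD$ and $m\ge0$,
\begin{equation}
\label{main2}
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\le C\,m\,\|f\|\,K(\tau).
\end{equation}
\end{theorem}

{\it Proof:} We may suppose that $K(\tau)<\infty$. For $0\le t\le1$, the
map $\Phi_t(x)=x-t\tau(x)$ is a bijection of $\R^d$, because $t\tau$ is a
contraction. Its inverse is $2$-Lipschitz, and
\begin{equation}
\label{jac}
(1-\|\nabla\tau\|_\infty)^d\le\det\nabla\Phi_t
\le(1+\|\nabla\tau\|_\infty)^d .
\end{equation}
The operator $L_{t\tau}f=f\circ\Phi_t$ thus satisfies
$\|L_{t\tau}\|\le2^{d/2}$.

We first reduce the theorem to two linear estimates. Let
$R_mf=\{S_J[\cP_{J,m}]f,\,U[\La_J^m]f\}$ be the state of the cascade
after $m$ layers, with $R_0f=f$. By (\ref{layer}), $R_{m+1}=VR_m$, where
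$V\{E,F\}=\{E,MW_JF\}$ is nonexpansive. Since $M$ is nonexpansive and
commutes with $L_\tau$,
\begin{align*}
\|[R_{m+1},L_\tau]f\|
&\le\|VR_mL_\tau f-VL_\tau R_mf\|+\|VL_\tau R_mf-L_\tau VR_mf\|\\
&\le\|[R_m,L_\tau]f\|+\|[W_J,L_\tau]\|\,\|U[\La_J^m]f\| .
\end{align*}
Summing these inequalities bounds $[R_m,L_\tau]f$, and hence its first
component $[S_J[\cP_{J,m}],L_\tau]f$. Since
$L_\tau S_J[p]-S_J[p]=(L_\tau A_J-A_J)U[p]$, we obtain
\begin{multline}
\label{cascade}
\|S_J[\cP_{J,m}]L_\tau f-S_J[\cP_{J,m}]f\|\\
\le\Bigl(\|L_\tau A_J-A_J\|+\|[W_J,L_\tau]\|\Bigr)
\sum_{n<m}\|U[\La_J^n]f\| .
\end{multline}
The last sum is at most $m\|f\|$ by (\ref{energy}), and it tends to
$\|U[\cP_J]f\|_1$ as $m\to\infty$. Both (\ref{main1}) and (\ref{main2})
will therefore follow if the two operator norms in (\ref{cascade}) are at
most $CK(\tau)$.

For the first one, we write
\[
L_\tau A_Jf-A_Jf=-\int_0^1\tau\cdot L_{t\tau}(f\star\nabla\phi_{-J})\,dt .
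\]
As $\|\nabla\phi_{-J}\|_1=2^{-J}\|\nabla\phi\|_1$, it gives
$\|L_\tau A_J-A_J\|\le C\,2^{-J}\|\tau\|_\infty$.

The commutator vanishes if $\tau$ is constant, so we suppose that
$\|\nabla\tau\|_\infty>0$. We decompose it with the adjoint $L_\tau^*$:
\begin{equation}
\label{split}
[W_J,L_\tau]=(W_J-L_\tau W_JL_\tau^*)\,L_\tau
+L_\tau W_J\,(L_\tau^*L_\tau-\One).
\end{equation}
A change of variable shows that $L_\tau^*L_\tau$ is the multiplication by
$(1/\det\nabla\Phi_1)\circ\Phi_1^{-1}$. By (\ref{LP}) and (\ref{jac}), the
last term of (\ref{split}) has a norm at most $C\|\nabla\tau\|_\infty$.

It remains to bound $W_J-L_\tau W_JL_\tau^*$. Each component of $W_J$ is a
convolution $Z_jf=f\star h_j$, with $h=\phi$ or $h=\psi^r$. If an integral
operator $T$ has the kernel $k(x,u)$, then $L_{t\tau}TL_{t\tau}^*$ has the
kernel $k(\Phi_t(x),\Phi_t(u))$. For $T=Z_j$, the derivative of this
kernel is
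\begin{equation}
\label{deriv}
\frac{\partial}{\partial t}\,h_j(\Phi_t(x)-\Phi_t(u))
=-\nabla h_j(\Phi_t(x)-\Phi_t(u))\cdot(\tau(x)-\tau(u)).
\end{equation}
We thus associate to a vector field $v$ the operators
\begin{equation}
\label{Tdef}
T_j[v]f(x)=\int\nabla h_j(x-u)\cdot(v(x)-v(u))\,f(u)\,du .
\end{equation}
For $v_t=\tau\circ\Phi_t^{-1}$, the right side of (\ref{deriv}) is the
kernel of $-L_{t\tau}T_j[v_t]L_{t\tau}^*$. For $j$ fixed, it is
$O((1+|x-u|)^{-d-1})$ uniformly in $t$, so Fubini's theorem gives
\begin{equation}
\label{homotopy}
Z_jf-L_\tau Z_jL_\tau^*f=\int_0^1L_{t\tau}\,T_j[v_t]\,L_{t\tau}^*f\,dt .
\end{equation}
The following lemma is proved in Appendix \ref{appA}, by freezing the
gradient of $v$.

\begin{lemma}
\label{lemfrozen}
Let $h$ satisfy (\ref{decay}). Let $v$ be a ${\bf C}^2$ field with
$\|\nabla v\|_\infty\le a$, $\|Hv\|_\infty\le b$ and
$\|\Delta v\|_\infty\le D$, where $a,D>0$. Then $\|T_j[v]\|\le Ca$ for all
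$j\in\Z$. If $\int h=0$ then
\begin{equation}
\label{square}
\sum_{j\in\Z}\|T_j[v]f\|^2\le
C\Bigl(a^2\Bigl(\log\frac Da\vee1\Bigr)+ab\Bigr)\|f\|^2 .
\end{equation}
\end{lemma}

We have
$\nabla v_t=\bigl(\nabla\tau\,(\One-t\nabla\tau)^{-1}\bigr)\circ\Phi_t^{-1}$
and $|(\One-t\nabla\tau)^{-1}|\le2$. By the chain rule, the lemma applies
to every $v_t$ with
\[
a=2\|\nabla\tau\|_\infty~,\quad b=C\|H\tau\|_\infty~,\quad
D=2\|\Delta\tau\|_\infty .
\]
We insert in (\ref{homotopy}) its first bound for $h=\phi$ and $j=-J$, and
its second bound for each of the finitely many $h=\psi^r$. Minkowski's
inequality in $t$ and $\sqrt{ab}\le a+b$ yield
\[
\|W_J-L_\tau W_JL_\tau^*\|
\le C\Bigl(a\Bigl(\log\frac Da\vee1\Bigr)^{1/2}+b\Bigr)\le C\,K(\tau).
\]
With (\ref{split}), this proves that $\|[W_J,L_\tau]\|\le CK(\tau)$.
$\Box$

\section{Stability to Lipschitz Deformations}
\label{seclip}

The logarithm and the Hessian in (\ref{Ktau}) appear because Appendix
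\ref{appA} treats coarse and fine scales separately. Both can be removed,
at the price of a maximal function estimate. For a Lipschitz field,
$\|\nabla\tau\|_\infty$ denotes the Lipschitz constant.

\begin{theorem}
\label{thlip}
For all $J\in\Z$ and all Lipschitz fields $\tau$ with
$\|\nabla\tau\|_\infty\le1/2$,
\begin{equation}
\label{sharpcomm}
\|[W_J,L_\tau]\|\le C\,\|\nabla\tau\|_\infty ,
\end{equation}
and (\ref{main1}) and (\ref{main2}) hold with
$K(\tau)=2^{-J}\|\tau\|_\infty+\|\nabla\tau\|_\infty$.
\end{theorem}

{\it Proof:} The change of variable formula is valid for bi-Lipschitz
maps, and (\ref{jac}) holds almost everywhere. The proof of Theorem
\ref{thmain} thus needs second derivatives of $\tau$ only through
(\ref{square}). We replace this inequality by the next lemma, which is
proved in Appendix \ref{appB}.

\begin{lemma}
\label{lemlip}
If $h$ satisfies (\ref{decay}) and $\int h=0$, then for all Lipschitz
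fields $v$
\[
\sum_{j\in\Z}\|T_j[v]f\|^2\le C\,\|\nabla v\|_\infty^2\,\|f\|^2 .
\]
\end{lemma}

Since $\|\nabla v_t\|_\infty\le2\|\nabla\tau\|_\infty$, the identities
(\ref{homotopy}) and (\ref{split}) give (\ref{sharpcomm}), and we conclude
with (\ref{cascade}). $\Box$

\medskip
When $2^J\ge\|\tau\|_\infty/\|\nabla\tau\|_\infty$, the theorem gives
\[
\|S_J[\cP_J]L_\tau f-S_J[\cP_J]f\|
\le C\,\|U[\cP_J]f\|_1\,\|\nabla\tau\|_\infty .
\]
This contains \cite[Corollary 2.15]{Mallat}, with no Hessian term and no
condition on the support of $f$. The case of Lipschitz deformations was
left open in \cite{NT}. That paper also proposes a stronger inequality,
with $\|f\|$ in place of $\|U[\cP_J]f\|_1$ at infinite depth, which is not
proved here.

The method of Appendix \ref{appB} is the classical one for square
functions \cite{CJ,Semmes}. Related estimates for compositions with
bi-Lipschitz maps are found in \cite{DGTZ,EM}. Chung \cite{Chung} uses the
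$T(1)$ theorem to bound the first-order deformation error of a
one-dimensional network of dyadic shifts.

\appendix

\section{Proof of Lemma \protect\ref{lemfrozen}}
\label{appA}

We write $T_j=T_j[v]$. Setting $u=x-2^{-j}z$ in (\ref{Tdef}) gives
\begin{equation}
\label{scaled}
T_jf(x)=\int\nabla h(z)\cdot q_j(x,z)\,f(x-2^{-j}z)\,dz ,
\end{equation}
where $q_j(x,z)=2^j\bigl(v(x)-v(x-2^{-j}z)\bigr)$. By Minkowski's
inequality, any operator of the form (\ref{scaled}) has a norm at most
$\int|\nabla h(z)|\,\sup_x|q_j(x,z)|\,dz$.

Since $|q_j(x,z)|\le\min(a|z|,2^jD)$, we get
\[
\|T_j\|\le C\min(a,2^jD).
\]
This proves the first assertion, for which $v$ only needs to be Lipschitz.
It also controls the coarse scales. At most $\log_2(D/a)\vee0$ indices
$j<0$ satisfy $2^jD>a$, and the others contribute a geometric series, so
\begin{equation}
\label{coarse}
\sum_{j<0}\|T_j\|^2\le C\,a^2\Bigl(\log\frac Da\vee1\Bigr).
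\end{equation}

For $j\ge0$, let $T_j^0$ be the operator obtained by replacing $q_j(x,z)$
with $\nabla v(x)z$ in (\ref{scaled}). The Taylor formula gives
\[
|q_j(x,z)-\nabla v(x)z|\le C\min\bigl(a|z|\,,\,2^{-j}b|z|^2\bigr)
\le C\,(2^{-j}ab)^{1/2}\,|z|^{3/2}.
\]
The function $|z|^{3/2}|\nabla h(z)|$ is integrable by (\ref{decay}), and
therefore
\begin{equation}
\label{fine}
\sum_{j\ge0}\|T_j-T_j^0\|^2\le C\sum_{j\ge0}2^{-j}ab\le C\,ab .
\end{equation}

The frozen operator is a combination of $d^2$ convolutions, with
coefficients bounded by $a$:
\[
T_j^0f(x)=\sum_{k,l=1}^d\partial_lv_k(x)\,(f\star g^{kl}_j)(x)
\quad\mbox{with}\quad g^{kl}(z)=z_l\,\partial_kh(z).
\]
Each $g=g^{kl}$ satisfies $|g(z)|+|\nabla g(z)|\le C(1+|z|)^{-d-1}$. Since
$\int h=0$, an integration by parts shows that $\int g=0$. For any such
$g$, the inequalities $|e^{-iz\cdot\om}-1|\le2|z|^{1/2}|\om|^{1/2}$ and
$|\om|\,|\hat g(\om)|\le\|\nabla g\|_1$ imply that
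$|\hat g(\om)|\le C\min(|\om|^{1/2},|\om|^{-1})$. The sum
$\sum_j|\hat g(2^{-j}\om)|^2$ is thus bounded, and the Plancherel formula
gives
\begin{equation}
\label{planch}
\sum_{j\in\Z}\|f\star g_j\|^2\le C\,\|f\|^2 .
\end{equation}
Hence $\sum_{j\ge0}\|T_j^0f\|^2\le Ca^2\|f\|^2$. Together with
(\ref{coarse}) and (\ref{fine}), this proves (\ref{square}). $\Box$

\section{Proof of Lemma \protect\ref{lemlip}}
\label{appB}

This appendix is used only in Section \ref{seclip}. By linearity we suppose
that $\|\nabla v\|_\infty\le1$. The kernel $k_j(x,u)$ of $T_j=T_j[v]$ is
Lipschitz in $u$, and (\ref{decay}) gives, almost everywhere,
\begin{equation}
\label{kernel}
|k_j(x,u)|+2^{-j}|\nabla_uk_j(x,u)|\le C\,2^{dj}\,(1+2^j|x-u|)^{-d-1}.
\end{equation}
An integration by parts shows that $\int k_j(x,u)\,du=w\star h_j(x)$, where
$w=-\dv v$ satisfies $|w|\le d$.

Let $\theta\ge0$ be a smooth even function of integral $1$, supported in
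the unit ball, and let $P_jf=f\star\theta_j$. We decompose
\begin{multline}
\label{three}
T_jf(x)=T_j(f-P_jf)(x)+\int k_j(x,u)\,\bigl(P_jf(u)-P_jf(x)\bigr)\,du\\
+(w\star h_j)(x)\,P_jf(x).
\end{multline}

Let $\xi=2^{-j}\om$. We have $f-P_jf=2^{-j}\dv B_j$, where the vector
field $B_j$ is defined by
\[
\hat B_j(\om)=-i\,\xi\,|\xi|^{-2}\,(1-\hat\theta(\xi))\,\hat f(\om).
\]
After an integration by parts, (\ref{kernel}) bounds the norm of the first
term of (\ref{three}) by $C\|B_j\|$. By (\ref{kernel}) and Minkowski's
inequality, the norm of the second term is at most
\[
C\int\frac{\|P_jf(\cdot-2^{-j}z)-P_jf\|}{(1+|z|)^{d+1}}\,dz
\le C\,\bigl\|\,|\xi|^{1/2}\,\hat\theta(\xi)\,\hat f(\om)\bigr\| ,
\]
where we used $|e^{-iz\cdot\xi}-1|\le2|z|^{1/2}|\xi|^{1/2}$. Both
$|1-\hat\theta(\xi)|/|\xi|$ and $|\xi|^{1/2}|\hat\theta(\xi)|$ are at most
$C\min(|\xi|^{1/2},|\xi|^{-1})$. As in (\ref{planch}), the squared norms of
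these two terms have a sum over $j$ bounded by $C\|f\|^2$.

For the third term, we introduce
\[
Nf(y)=\sup\{|P_jf(x)|:\ j\in\Z,\ |x-y|<2^{-j}\}.
\]
It is bounded by a constant multiple of the maximal function
$\sup_{R>0}R^{-d}\int_{|u-y|<R}|f(u)|\,du$. The Hardy-Littlewood theorem
\cite[Chapter I]{Stein} states that the $\LD$ norm of this maximal function
is at most $C\|f\|$, so $\|Nf\|\le C\|f\|$.

For $s>0$, the open set $O_s=\{Nf>s\}$ has a finite measure $|O_s|$. Let
$\delta(x)$ be the distance from $x$ to its complement $O_s^c$. If
$|P_jf(x)|>s$ then $x\in O_s$ and $2^j\delta(x)\ge1$, and (\ref{decay})
gives
\[
|(w1_{O_s^c})\star h_j(x)|\le d\int_{|z|\ge2^j\delta(x)}|h(z)|\,dz
\le C\,(2^j\delta(x))^{-2}.
\]
Splitting $w=w1_{O_s}+w1_{O_s^c}$ and applying (\ref{planch}) to $g=h$, we
get
\begin{align*}
\sum_j\int_{\{|P_jf|>s\}}|w\star h_j|^2\,dx
&\le C\,\|w1_{O_s}\|^2
+C\int_{O_s}\sum_{j:\,2^j\delta(x)\ge1}(2^j\delta(x))^{-4}\,dx\\
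&\le C\,|O_s| .
\end{align*}
Multiplying by $2s$ and integrating over $s>0$ gives
\[
\sum_j\|(w\star h_j)\,P_jf\|^2\le C\,\|Nf\|^2\le C\,\|f\|^2 ,
\]
which bounds the third term of (\ref{three}) and proves the lemma. $\Box$

\begin{thebibliography}{99}

\bibitem{CJ}
M. Christ and J.-L. Journ\'e, ``Polynomial growth estimates for multilinear
singular integral operators'', Acta Math., 159:51--80, 1987.

\bibitem{Chung}
D. Chung, ``Random dyadic shift scattering: scale-uniform deformation
stability and phase-aligned Hilbert multipliers'', arXiv:2611.33907, 2026.

\bibitem{DL}
R. J. DiPerna and P.-L. Lions, ``Ordinary differential equations, transport
theory and Sobolev spaces'', Invent. Math., 98:511--547, 1989.

\bibitem{DGTZ}
F. Di Plinio, S. Guo, C. Thiele and P. Zorin-Kranich, ``Square functions for
bi-Lipschitz maps and directional operators'', arXiv:1706.07111, 2017.

\bibitem{EM}
T. M. Elgindi and N. Masmoudi, ``Ill-posedness results in critical spaces
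for some equations arising in hydrodynamics'', arXiv:1405.2478, 2014.

\bibitem{Getter}
M. Getter, ``Universal admissibility for scattering transforms'',
arXiv:2608.18064, 2026.

\bibitem{GT}
M. Getter and S. I. Trapasso, ``The stability landscape in wave-packet
scattering: geometric rigidity and sharp Sobolev thresholds'',
arXiv:2607.21578, 2026.

\bibitem{Mallat}
S. Mallat, ``Group invariant scattering'', Comm. Pure Appl. Math.,
65:1331--1398, 2012; arXiv:1101.2286.

\bibitem{NT}
F. Nicola and S. I. Trapasso, ``Stability of the scattering transform for
deformations with minimal regularity'', J. Math. Pures Appl., 180:122--150,
2023.

\bibitem{Semmes}
S. Semmes, ``Square function estimates and the $T(b)$ theorem'', Proc. Amer.
Math. Soc., 110:721--726, 1990.

\bibitem{Stein}
E. M. Stein, ``Harmonic Analysis'', Princeton University Press, 1993.

\end{thebibliography}

\end{document}
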